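\documentclass{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\G}{\mathsf{G}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\U}{\mathbin{\mathsf{U}}}
\newcommand{\Inf}{\mathsf{Inf}}
\newcommand{\Fin}{\mathsf{Fin}}
\newcommand{\Fr}{\mathcal{F}}
\newcommand{\head}[1]{\smallbreak\noindent\textbf{#1}\ }

\begin{document}
\title{A Dichotomy for Pattern-Based Reactive Synthesis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Specifications for reactive synthesis are usually assembled from a few patterns, each used many times. GR(1) is the best known format of this kind whose synthesis problem is polynomial in both the game graph and the number of requirements. We classify all such formats. Fix any finite set of $\omega$-regular patterns and any set of $\wedge/\vee$-combinations of them that is closed under deleting requirements. We show that synthesis either reduces in polynomial time to a parity game, or is NP-hard or coNP-hard. Four explicit kinds of obstructions separate the two cases. For assume-guarantee specifications over such a format, the tractable cases need only a bounded number of priorities. They remain exactly the same when the strategy must be \emph{non-conflicting}, that is, must always let the environment satisfy its assumptions.
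\end{abstract}

\section{Introduction}

Reactive synthesis constructs a controller from a specification, most often an implication $A\Rightarrow G$ between environment assumptions and system guarantees. Both sides typically consist of many small requirements. Each requirement instantiates one of a few \emph{patterns} with predicates on states. The GR(1) format \cite{BJPPS} allows lists of safety requirements and lists of the pattern $\G\F p$. Its synthesis problem is polynomial in the game graph and in the length of the lists.

Other formats have been examined one at a time, and a small change to a pattern can turn a polynomial problem into a hard one. The same issue arises for refined notions of synthesis. Majumdar, Piterman and Schmuck \cite{MPS} ask for \emph{non-conflicting} strategies, which never deprive the environment of the chance to satisfy $A$. They solve this problem efficiently for GR(1), and they leave general LTL and its efficient fragments as future work. This raises a more basic question: which fragments are efficient?

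\head{Contribution}
We answer this question for all pattern-based fragments. A fragment is given by a finite set of arbitrary $\omega$-regular patterns and a set of Boolean templates that is closed under deleting requirements. This covers GR($k$), Rabin, Streett, parity, generalized parity, Emerson-Lei, generalized reachability and request-response objectives. It also covers lists over any finite catalog of LTL patterns. We prove three results in the style of Schaefer's dichotomy for satisfiability \cite{Schaefer}.
\begin{enumerate}
\item For lists of patterns, three decidable properties of a pattern each cause hardness. Without them, every list compiles into one B\"uchi and one co-B\"uchi condition on an automaton of polynomial size (Theorem~\ref{thm:lists}).
\item An arbitrary fragment either compiles into deterministic parity automata of polynomial size, or contains arbitrarily large obstructions of one of four kinds. In the second case synthesis is NP-hard or coNP-hard (Theorem~\ref{thm:main}).
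\item When assumptions and guarantees come from the same fragment, classical and non-conflicting synthesis are polynomial under one and the same criterion. Both are NP-hard or coNP-hard when it fails (Theorem~\ref{thm:ag}).
\end{enumerate}
Unless $\mathrm{P}=\mathrm{NP}$, these criteria describe the efficient fragments exactly.

\head{Motivating Example}
Consider a controller that serves $k$ clients, with one requirement per client. Three candidate patterns are
\[
\G(\mathit{req}\to\F\mathit{ack}),\qquad
\G\F\mathit{req}\to\G\F\mathit{ack},\qquad
\G\F(\mathit{req}\wedge(\mathit{ok}\U\mathit{ack})).
\]
Lists of the first pattern are PSPACE-hard, and lists of the second are coNP-hard. The third pattern also has to remember a pending request, so a product of $k$ automata is exponential. Nevertheless, its lists can be solved in polynomial time. Disjunctions of the same pattern are coNP-hard.

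The Boolean structure matters as much as the patterns. The formula on the left below is a parity condition. Exchanging $\F\G$ and $\G\F$ gives the formula on the right, whose games we show to be PSPACE-hard:
\[
\F\G p_1\wedge(\G\F p_2\vee(\F\G p_3\wedge\cdots)),\qquad
\G\F p_1\wedge(\F\G p_2\vee(\G\F p_3\wedge\cdots)).
\]

\head{Related Work}
The closest work is generalized Rabin(1) synthesis by Ehlers \cite{Ehlers}. He reduces lists of assumptions and guarantees of Rabin index one to a game with five priorities. He also uses Streett pairs to show that this cannot be extended to all patterns of higher index. His game is polynomial in the \emph{product} of the automata for the requirements. The translation of LTL patterns to GR(1) by Maoz and Ringert \cite{MR} similarly adds auxiliary variables for the instances of patterns. We require a bound that is polynomial in the \emph{number} of requirements, and we classify every pattern.

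Hardness is known for many individual formats, including Streett objectives \cite{EJ}, combinations of two parity objectives \cite{CHP}, generalized reachability \cite{FH} and Emerson-Lei objectives \cite{HD}. We use the first two results directly and adapt reductions from the other two. Further families are classified in \cite{AL,BHR}. Algorithms based on Zielonka trees \cite{Zielonka,HJP} handle all Emerson-Lei conditions, but they do not determine which families are hard. We know of no earlier dichotomy over all $\omega$-regular patterns.

Our tools come from semigroup theory: stable semigroups \cite{Straubing}, the category of idempotents \cite{Tilson}, and Wagner's chains \cite{Wagner,PP}. Non-conflicting synthesis is an instance of obliging games \cite{CHL,HP}, and Lemma~\ref{lem:nc} follows the reduction of \cite{CHL}.

\section{Two Player Games and the Synthesis Problem}

\subsection{Two Player Games}

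\head{Game Graphs and Strategies}
A \emph{game graph} $H$ is a finite directed graph without dead ends, with an initial state. Its state set $Q$ is partitioned between the \emph{system} and the \emph{environment}. The owner of the current state picks the next one, which produces a \emph{play} in $Q^\omega$. A \emph{strategy} of the system selects a successor for every finite play ending in a system state. It \emph{wins} an objective $W\subseteq Q^\omega$ if all plays compliant with it belong to $W$. Games with $\omega$-regular objectives are determined. For $U\subseteq Q$, the objectives $\Inf\,U$ and $\Fin\,U$ ask that $U$ be visited infinitely often and finitely often, respectively.

\head{Monitors}
A \emph{monitor} is a deterministic automaton whose transitions carry priorities from some set $\{0,\dots,d\}$. It accepts if the largest priority seen infinitely often is even. Its size is $d$ plus its number of states. A \emph{B\"uchi monitor} accepts if marked transitions are taken infinitely often. The product of $H$ with a monitor for $W$ is a parity game with the same winner as $(H,W)$.

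\subsection{The Considered Synthesis Problem}

We fix a finite alphabet $\Sigma$ and a finite set $\Gamma$ of $\omega$-regular languages over $\Sigma$, called \emph{patterns}. An LTL formula is a pattern whose letters are the valuations of its propositions.

A \emph{template} is a binary tree whose gates are labeled $\wedge$ or $\vee$ and whose leaves are labeled by patterns. Negations are absorbed into the patterns. An \emph{instance} of a template over $Q$ gives each leaf $\ell$ its own map $\lambda_\ell:Q\to\Sigma$. The leaf is true on a play $\pi$ if $\lambda_\ell(\pi)$ belongs to its pattern. Evaluating the tree defines an objective.

A \emph{minor} of a template is obtained by deleting some leaves, but not all, and removing the gates that become redundant. A \emph{fragment} is a set $\Fr$ of templates that is closed under minors, associativity and commutativity. For example, the liveness part of GR(1) is the fragment generated by the templates $(\F\G p\vee\dots\vee\F\G p)\vee(\G\F p\wedge\dots\wedge\G\F p)$. In the following problems, $\Gamma$ and $\Fr$ are fixed.

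\begin{problem}\label{p:synth}
Given $H$ and an instance of a template from $\Fr$, decide whether the system has a winning strategy.
\end{problem}

\begin{problem}\label{p:ag}
Given $H$ and instances $A$ and $G$ of templates from $\Fr$, where $A$ may also be \emph{true}, decide whether the system has
\begin{enumerate}
\item[(a)] a strategy that wins $A\Rightarrow G$;
\item[(b)] such a strategy that is also \emph{non-conflicting}: every finite play compliant with it extends to an infinite compliant play in $A$.
\end{enumerate}
\end{problem}
Problem~\ref{p:ag}(b) is the problem of \cite{MPS}, with $\Fr$ in place of generalized B\"uchi conditions.

\section{Classification for Lists of Patterns}\label{sec:lists}

We begin with conjunctions. The criterion is stated in terms of a finite graph attached to each pattern.

\head{The Graph of a Pattern}
Fix a morphism $h$ from $\Sigma^+$ to a finite semigroup that recognizes every $L\in\Gamma$ in the following sense: if $h(u_i)=h(v_i)$ for all $i$, then $u_1u_2\cdots\in L$ iff $v_1v_2\cdots\in L$. The transition profiles of B\"uchi automata provide such a morphism \cite{PP}. Some power of the set $h(\Sigma)$ is idempotent, so we can fix $\kappa\ge1$ with $h(\Sigma^\kappa)=h(\Sigma^{2\kappa})$. This set $S$ is a semigroup with $SS=S$. We write $\widehat{s}$ for the idempotent power of $s\in S$.

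We read a sequence in $S^\omega$ as a word over $\Sigma$ by replacing each element with a preimage of length $\kappa$. Membership in $L$ does not depend on the preimages. It is also preserved by \emph{regrouping}, that is, by replacing finite segments with their products. For $x\in S$ let $x^{-1}L=\{\alpha\in S^\omega\mid x\alpha\in L\}$.

The \emph{vertices} of the graph of $L$ are the pairs $(e,x^{-1}L)$ with $e\in S$ idempotent and $x\in Se$. We call $e$ the \emph{type} and $x^{-1}L$ the \emph{residual} of the vertex. For every idempotent $f$, each $s\in eSf$ labels an \emph{arrow} from $(e,x^{-1}L)$ to $(f,(xs)^{-1}L)$. Products of consecutive arrows are arrows, and $e$ is an identity loop at each vertex of type $e$.

An infinite path is \emph{accepted} if its label sequence lies in the residual of its first vertex. Removing a finite prefix of a path does not affect acceptance. A loop $a$ is \emph{positive} if the path $a^\omega$ is accepted, and \emph{negative} otherwise. A vertex is \emph{$c$-live} if some accepted path from it visits type $c$ infinitely often. We use three facts.
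\begin{enumerate}
\item[(F1)] By Ramsey's theorem, every infinite path regroups into $y\,a^\omega$ with $a$ an idempotent loop. If the path visits type $c$ infinitely often, the loop can be chosen at type $c$.
\item[(F2)] Likewise, for $\alpha\in S^\omega$ and a vertex $(e,R)$, the sequence $e\alpha$ regroups into a path from this vertex. This path is accepted iff $\alpha\in R$.
\item[(F3)] Loops $sw$ and $ws$ have the same sign, and so have $a$ and $\widehat a$.
\end{enumerate}

For idempotent loops at the same vertex, we write $a\ge b$ if $ab=ba=b$.

\begin{definition}\label{def:features}
A pattern has one of the following features if its graph contains it.
\begin{itemize}
\item A \emph{Fin-pair} is $a\ge b$ with $a$ positive and $b$ negative.
\item An \emph{Inf-pair} is $a\ge b$ with $a$ negative and $b$ positive.
\item A \emph{Streett triple} is $a\ge b\ge g$ with $a,g$ positive and $b$ negative.
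\item A \emph{clash} consists of positive idempotent loops $a,b$ at one vertex with $ab$ negative.
\item A \emph{fork} consists of two arrows from one vertex to two different vertices of the same type. It is \emph{live} if both targets are $c$-live for a common $c$.
\end{itemize}
A pattern is \emph{$\wedge$-wild} if it has a live fork, a Streett triple or a clash. It is \emph{$\vee$-wild} if its complement is $\wedge$-wild. It is \emph{trivial} if each vertex has residual $\emptyset$ or $S^\omega$.
\end{definition}
All these properties can be decided from an automaton for the pattern.

\begin{theorem}\label{thm:lists}
Let $\Fr$ consist of all conjunctions of patterns from $\Gamma$.
\begin{enumerate}
\item[(i)] Suppose that no pattern in $\Gamma$ is $\wedge$-wild. Then every instance is the intersection of a B\"uchi and a co-B\"uchi condition on a deterministic automaton computable in polynomial time. In particular, Problem~\ref{p:synth} is in $\mathrm{P}$.
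\item[(ii)] If some pattern in $\Gamma$ has a live fork, a Streett triple or a clash, then Problem~\ref{p:synth} is PSPACE-hard, coNP-hard or NP-hard, respectively.
\end{enumerate}
\end{theorem}

\head{Soundness}
The automaton in (i) cannot afford to store one vertex per requirement. Without live forks, it does not have to. The first and the current block of $\kappa$ states, together with a candidate for a block that recurs forever, determine all these vertices at once. Without Streett triples and clashes, acceptance then splits into two parts. Certain arrows must eventually be avoided, which can be checked for all requirements simultaneously. Certain segments must recur, which can be checked for one requirement at a time. The proof is in Appendix~\ref{app:lists:sound}.

\head{Completeness}
A live fork stores a bit that can be tested later. A Streett triple simulates a Streett pair. A clash forces the system to commit to one of two options. The reductions are in Appendix~\ref{app:lists:complete}.

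\head{Example}
Among the features above, $\G\F p$ has only an Inf-pair and $\F\G p$ has only a Fin-pair. The pattern $\G p$ has a fork but no live fork, whereas $\F p$ has a live fork. The pattern $\F\G p_1\vee\F\G p_2$ has a clash. The three patterns of the introduction have a live fork, a Streett triple, and only an Inf-pair, respectively. The complement of the third has a clash.

\section{Classification for General Fragments}\label{sec:general}

We now allow arbitrary Boolean structure. A \emph{small $\wedge$-wild template} is either a single $\wedge$-wild pattern, or a disjunction $L\vee L'$ of nontrivial patterns of which at least one has a fork or a Fin-pair. Dually, a \emph{small $\vee$-wild template} is either a single $\vee$-wild pattern, or a conjunction $L\wedge L'$ of nontrivial patterns of which at least one has a fork or an Inf-pair.

A \emph{chain} of length $k$ is a template
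\[
L_1\wedge\bigl(L_1'\vee\bigl(L_2\wedge\bigl(L_2'\vee\cdots(L_k\wedge L_k')\cdots\bigr)\bigr)\bigr).
\]
It is a \emph{parity chain} if every $L_j$ has a Fin-pair and every $L'_j$ has an Inf-pair. It is an \emph{inverted chain} if every $L_j$ has an Inf-pair and every $L_j'$ has a Fin-pair.

\begin{definition}
The \emph{obstructions} of order $k$ are
\begin{enumerate}
\item[(O1)] the conjunctions of $k$ small $\wedge$-wild templates,
\item[(O2)] the disjunctions of $k$ small $\vee$-wild templates,
\item[(O3)] the inverted chains of length $k$, and
\item[(O4)] the conjunctions and the disjunctions of two parity chains of length $k$.
\end{enumerate}
A fragment is \emph{tame} if, for some $K$, it contains no obstruction of order $K$. It is \emph{shallow} if, for some $K$, it contains no parity chain of length $K$.
\end{definition}

\begin{theorem}\label{thm:main}
Let $\Fr$ be a fragment over a finite set of $\omega$-regular patterns.
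\begin{enumerate}
\item[(i)] If $\Fr$ is tame, then a monitor for any given instance can be computed in polynomial time. If $\Fr$ is also shallow, these monitors have a bounded number of priorities. If $\Fr$ is tame but not shallow, Problem~\ref{p:synth} is polynomial-time equivalent to solving parity games.
\item[(ii)] If $\Fr$ is not tame, then Problem~\ref{p:synth} is NP-hard or coNP-hard.
\end{enumerate}
\end{theorem}

\head{Soundness and Completeness}
Call a $\circ$-gate \emph{costly} if both of its subtrees have a small $\circ$-wild minor. By (O1) and (O2), a branch of a template in a tame fragment has boundedly many costly gates. By (O4), one subtree of each gate needs only boundedly many priorities, so a costly gate causes only a polynomial blow-up.

The main difficulty is the unbounded number of other gates between two costly ones, since a polynomial blow-up at each of them would be too much. We treat such a sequence of gates all at once, as a decision list. Excluding (O3) makes this list a Boolean combination of one parity condition and boundedly many B\"uchi conditions. This is carried out in Appendix~\ref{app:gen:sound}. Hardness of the obstructions is shown in Appendix~\ref{app:gen:complete}.

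\head{Example}
For fixed $k$, GR($k$) is tame and shallow. Conjunctions of a parity condition with a GR($k$) condition are tame but not shallow. Streett, Rabin and generalized parity objectives contain (O1), (O2) and (O4), respectively. The right-hand chain in the introduction shows that (O3) is needed, because its minors contain no large obstruction of the other three kinds.

\section{Complexity Analysis}

Parity games with a bounded number of priorities are solvable in polynomial time \cite{Zielonka}. Recent preprints show that all parity games are solvable in deterministic polynomial time; see \cite{OpenAI} and \cite[Theorem~1]{Comin}. With this result, Theorem~\ref{thm:main} says that Problem~\ref{p:synth} is in $\mathrm P$ for \emph{every} tame fragment, and NP-hard or coNP-hard for every other fragment. None of our proofs uses these preprints.

We turn to Problem~\ref{p:ag}.

\begin{lemma}\label{lem:nc}
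Given $H$ and monitors for $A$ and for $A\Rightarrow G$, the existence of a non-conflicting winning strategy reduces in polynomial time to a parity game. Its number of priorities exceeds that of the second monitor by at most a constant.
\end{lemma}

\begin{proof}
We play on $H$, run the monitor for $A$, and keep a \emph{mode}. The mode is \emph{wait}, \emph{fail} or an even priority, and is initially \emph{wait}. In each round the system may first change the mode from \emph{wait} to an even priority. It then proposes a successor. At a system state, the proposal is the move. At an environment state, the environment may \emph{deviate} by choosing another successor.

After a deviation, the round is marked and the mode returns to \emph{wait}. Otherwise, in mode $d$, the round is marked if the monitor emits $d$, and the mode becomes \emph{fail} if it emits a larger priority. The system must satisfy $A\Rightarrow G$ and produce infinitely many marked rounds. By Lemma~\ref{lem:branch}(a), this is a parity game of the stated size.

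A winning strategy in this game induces a strategy on $H$ that wins $A\Rightarrow G$. After any compliant finite play, the environment can follow all further proposals. The play then has infinitely many marks and finitely many deviations, so it satisfies $A$. Hence the strategy is non-conflicting.

Conversely, take a non-conflicting winning strategy on $H$. At the start and after each deviation, choose a compliant extension in $A$ and propose its moves. Let $d$ be the largest priority that recurs on this extension, and enter mode $d$ once no larger priority lies ahead. Every resulting play is compliant, and so satisfies $A\Rightarrow G$. It has infinitely many marks, whether the number of deviations is finite or not.\qed
\end{proof}

\begin{theorem}\label{thm:ag}
If $\Fr$ is tame and shallow, then Problems~\ref{p:ag}(a) and~\ref{p:ag}(b) are both in $\mathrm P$. Otherwise, each of them is NP-hard or coNP-hard.
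\end{theorem}

\begin{proof}
Let $\Fr$ be tame and shallow. By Theorem~\ref{thm:main} and Lemma~\ref{lem:branch}(b), the objectives $A$, $G$ and $A\Rightarrow G$ have monitors of polynomial size with boundedly many priorities. This solves (a), and Lemma~\ref{lem:nc} solves (b).

If $\Fr$ is not tame, take $A=\mathit{true}$. Then (a) and (b) both coincide with Problem~\ref{p:synth}, and Theorem~\ref{thm:main}(ii) applies.

If $\Fr$ is not shallow, it expresses all parity conditions (Appendix~\ref{app:gen:complete}). These are closed under complement, so $A\Rightarrow G$ can be any disjunction of two parity conditions. Such games are NP-hard \cite{CHP}. For (b), let the environment leave before each move to a sink that satisfies both parity conditions $A$ and $G$. This preserves the winner and makes every strategy non-conflicting.\qed
\end{proof}

Lemma~\ref{lem:nc} also applies when assumptions and guarantees have different shapes. Suppose that the templates for $\neg A\vee G$ lie in a tame fragment. The template for $\neg A$ is a minor, so Theorem~\ref{thm:main} provides both required monitors. Non-conflicting synthesis then reduces to a parity game.

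\section{Discussion}

Theorem~\ref{thm:lists} explains the special role of GR(1). Unless $\mathrm P=\mathrm{NP}$, every tractable format of lists is, after a polynomial translation, GR(1) with one additional $\F\G$ condition on each side. By Theorem~\ref{thm:ag}, asking for non-conflicting strategies does not move this boundary.

Our results concern explicitly given game graphs, and the degree of the polynomials depends on $\Gamma$ and $K$. Leaves are instantiated independently, and temporal operators occur only inside patterns. Formats that tie unboundedly many leaves to the same predicate, or that apply temporal operators to unboundedly large formulas, are therefore not covered. We have also not determined the exact complexity of each hard fragment.

\appendix

\section{Proofs for Lists of Patterns}

\subsection{Soundness}\label{app:lists:sound}

An arrow $s:v\to v'$ is \emph{good} if $sw$ is positive for some arrow $w:v'\to v$, and \emph{bad} otherwise. A path is \emph{recurrent} if it has arbitrarily late segments whose product is a positive idempotent loop. A \emph{component} is a strongly connected component of the graph of a pattern.

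\begin{lemma}\label{lem:loops}
Let $L$ have no Streett triple and no clash.
\begin{enumerate}
\item[(a)] Products of consecutive good arrows are good.
\item[(b)] A path is accepted iff it is recurrent and has finitely many bad arrows.
\item[(c)] If $L$ has no Inf-pair, a path is accepted iff it has finitely many bad arrows.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $s:v\to v'$ and $s':v'\to v''$ be good, with $sw$ and $s'w'$ positive. By (F3), $\widehat{ws}$ and $\widehat{s'w'}$ are positive idempotent loops at $v'$. Write them as $us$ and $s'u'$. There is no clash, so $uss'u'$ is positive. Hence $ss'u'u$ is positive, and $ss'$ is good.

Before proving (b) and (c), we observe that every good idempotent loop $b$ satisfies $b\ge g$ for some positive $g$. Indeed, if $bw$ is positive, take $g=\widehat{bwb}$ and note that $(bwb)^\omega$ regroups into $(bw)^\omega$.

(b) An accepted path regroups into $y\,a^\omega$ with $a$ a positive idempotent loop. So it is recurrent. By (F3), every arrow in a segment with product $a$ is good.

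Conversely, let a path be recurrent with finitely many bad arrows. One positive idempotent loop $a$, at one vertex $v$, occurs arbitrarily late. So a tail of the path regroups into $aw_1aw_2\cdots$, where each $w_i$ is a good loop at $v$ or the identity. This is accepted iff $(aw_1a)(aw_2a)\cdots$ is accepted. Applying (F1) to the latter path gives $y\,b^\omega$ with $a\ge b$, and $b$ is good by (a). The observation gives a positive $g$ with $b\ge g$. There is no Streett triple, so $b$ is positive and the path is accepted.

(c) If there are finitely many bad arrows, the path regroups into $y\,b^\omega$ with $b$ a good idempotent loop. Take a positive $g$ with $b\ge g$. There is no Inf-pair, so $b$ is positive. The converse follows from (b).\qed
\end{proof}

\begin{lemma}\label{lem:nofin}
Let $L$ have no Fin-pair.
\begin{enumerate}
\item[(a)] $L$ has no Streett triple and no clash. In a component with a positive loop, all arrows are good.
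\item[(b)] If $L$ has no fork, a path is accepted iff it is recurrent.
\item[(c)] If $L$ has no fork and is nontrivial, it has an Inf-pair.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A Streett triple contains a Fin-pair, and a clash $a,b$ yields the Fin-pair $a\ge\widehat{aba}$. Let $a$ be a positive idempotent loop and $s$ an arrow in its component. Choose a closed path through $s$ at the vertex of $a$, with product $w$. Since $a\ge\widehat{awa}$, the loop $awa$ is positive. So $s$ is good by (F3).

(b) Without forks, at most one vertex of each type is reachable from a given vertex $v$. Every vertex has arrows to all types. So the vertices reachable from $v$ form one component. A recurrent path therefore has only good arrows, by (a). Now apply Lemma~\ref{lem:loops}(b).

(c) By (F2), some vertex is the start of both an accepted and a rejected path. Both paths stay in one component, which has a positive loop. So the rejected path has only good arrows. By Lemma~\ref{lem:loops}(c), there is an Inf-pair.\qed
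\end{proof}

\head{Runs}
Since $S=SS$, each $s\in S$ is a product of $|S|+2$ elements. Two proper prefixes of this product are equal, say $x=xz$. Hence $s=xey$ for some $x,y\in S$ and the idempotent $e=\widehat z$. We fix one such factorization for each $s$.

Cut a play into \emph{blocks} $\beta_0\beta_1\cdots$ from $Q^\kappa$. For a leaf $\ell$ and a block $\beta$, let $x_\ell(\beta)\,e_\ell(\beta)\,y_\ell(\beta)$ be the factorization of $h(\lambda_\ell(\beta))$. The \emph{run} of a leaf $\ell$ with pattern $L$ starts at the vertex $\bigl(e_\ell(\beta_0),(x_\ell(\beta_0)e_\ell(\beta_0))^{-1}L\bigr)$. At step $t\ge1$ it takes the arrow
\[
e_\ell(\beta_{t-1})\,y_\ell(\beta_{t-1})\,x_\ell(\beta_t)\,e_\ell(\beta_t).
\]
By regrouping, the leaf is true iff its run is accepted. The type after step $t$ is $e_\ell(\beta_t)$, which depends only on the current block.

There are polynomially many blocks. It therefore suffices to build an automaton for each fixed $\beta_0$ that reads one block per step and remembers the previous block. A buffer of length $\kappa$ combines these into one automaton over $Q$. Its additional transitions are unmarked or have priority $0$.

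\head{Tests}
A \emph{test} specifies a set of finite time intervals, called its \emph{events}. It \emph{passes} if it has arbitrarily late events. We only use tests that can be started at any time and then detect, with bounded memory, when an event that began after the start is complete. Recurrence of a run with known vertices is such a test: store the set of arrows that are products of suffixes of the segment read so far.

A B\"uchi monitor of polynomial size can check that polynomially many tests all pass. It runs them in cyclic order, moves on whenever it detects an event, and marks each completed cycle.

The next lemma supplies the vertices that the tests need. It allows additional entries in the list, which will be used in Appendix~\ref{app:gen:sound}.

\begin{lemma}\label{lem:track}
Consider a list of $m$ entries, some of which are leaves whose patterns have no live fork. One can construct in polynomial time a deterministic automaton that outputs, at each step $t$, a \emph{cut} $z_t\in\{1,\dots,m+1\}$ and the current arrows of all leaf entries $i<z_t$. On every play the cut is eventually constant, and its limit $z$ has these properties.
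\begin{enumerate}
\item[(a)] If $z\le m$, then some leaf entry $i\le z$ is false.
\item[(b)] The run of every leaf entry $i<z$ ends in a component with a positive loop.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $J_{-1}=m+1$. Let $J_t$ be the largest $J\le J_{t-1}$ for which there is a block $\rho$ such that, after step $t$, every leaf entry $i<J$ is at an $e_i(\rho)$-live vertex. The automaton stores $J_t$, one such $\rho$, and $\beta_t$.

These data determine the vertex of each leaf entry $i<J_t$. That vertex is reachable from the initial vertex, has type $e_i(\beta_t)$, and is $e_i(\rho)$-live. Two such vertices would form a live fork. So the automaton has polynomially many states, and its transitions are computable in polynomial time.

The sequence $J_t$ is non-increasing. Suppose that its limit $J$ is at most $m$, and let $t$ be the step at which this value is first taken. Let $\rho$ be a block that occurs infinitely often in the play. By maximality of $J_t$, some leaf entry $i\le J$ is at a vertex that is not $e_i(\rho)$-live after step $t$. Its run visits type $e_i(\rho)$ infinitely often, so this leaf is false.

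Let $z_t$ be the least leaf entry $i<J_t$ whose current component has no positive loop, and let $z_t=J_t$ if there is none. Every run eventually stays in one component. So $z_t$ is eventually constant and (b) holds. If $z=J$, then (a) was shown above. If $z<J$, then leaf $z$ is false by (F1).\qed
\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:lists}(i)}
Apply Lemma~\ref{lem:track} to the list of all leaves. By Lemma~\ref{lem:loops}(b), the conjunction holds iff $z=m+1$, there are finitely many bad arrows, and all runs are recurrent. The first two conditions together are a co-B\"uchi condition. The third is checked by $m$ tests, for which every step with $z_t\le m$ is also counted as an event. The resulting game is a parity game with three priorities.\qed

\subsection{Completeness}\label{app:lists:complete}

In the reductions we label states with elements of $S$. To obtain labels in $\Sigma$, replace each state by a path of $\kappa$ states that spells preimages of its labels. The last state of the path inherits the owner and the successors.

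The sequence of labels of one leaf is its \emph{track}. To start a track at a vertex $(e,x^{-1}L)$, we label a fresh initial state with $x$. Whenever nothing else is specified, a track emits the type of its current vertex, which has no effect. In our constructions this type is always determined by the state of the game.

\subsubsection{Proof of Theorem~\ref{thm:lists}(ii)}
We treat the three features separately.

\head{Live fork.}
Let the arrows $u_0,u_1$ lead from $v$ to $(f,R_0)$ and $(f,R_1)$. By (F1), there are a type $c$ and elements $y_\epsilon\in fSc$ and $g_\epsilon\in cSc$ with $y_\epsilon g_\epsilon^\omega\in R_\epsilon$ for $\epsilon\in\{0,1\}$. Since $R_0\neq R_1$, we may assume by symmetry and (F1), (F2) that $yg^\omega\in R_1\setminus R_0$ for some $y,g\in S$.

Take a quantified Boolean formula in prenex conjunctive normal form. We use one track per literal, starting at $v$. The game has three phases.
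\begin{enumerate}
\item The variables are assigned in order, the existential ones by the system and the universal ones by the environment. The track of the literal made true emits $u_1$, and the track of its negation emits $u_0$.
\item The environment picks a clause, and the system picks a literal $l$ in it.
\item The track of $l$ emits $y,g,g,\dots$. Meanwhile, the system chooses $y_0$ or $y_1$ for each other track in turn. It then cycles through these tracks forever, choosing $g_0$ or $g_1$ at each visit.
\end{enumerate}
The game graph has polynomial size, since the last phase remembers only $l$ and a position. The system can make every other track true by using $y_\epsilon$ and $g_\epsilon$ on a track that emitted $u_\epsilon$. The track of $l$ is true iff it emitted $u_1$. So the system wins iff the formula is true.

\head{Streett triple.}
For a Streett pair $\Fin\,U\vee\Inf\,V$, start a track at the vertex of $a\ge b\ge g$. Label the states in $V$ with $g$, those in $U\setminus V$ with $b$, and all others with $a$. A tail of the track regroups into $s^\omega$, where $s$ is the least of the three loops that occurs infinitely often. So the track is true iff the Streett pair is satisfied. Streett games are coNP-hard \cite{EJ}.

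\head{Clash.}
Take a formula in conjunctive normal form. We use one track per variable, starting at the vertex of the clash $a,b$. In each round the system first emits $a$ or $b$ on every track. The environment then picks a clause, and the system picks a literal in it. The track of its variable emits $a$ if the literal is positive, and $b$ otherwise.

Since $a$ and $b$ are idempotent, a track on which both occur infinitely often has a tail that regroups into $(ab)^\omega$. Thus a track is true iff only one of them occurs infinitely often. If the formula is satisfiable, the system wins by following a fixed satisfying assignment. If the system wins against an environment that cycles through all clauses, the recurring labels form a satisfying assignment.\qed

\section{Proofs for General Fragments}

\subsection{Soundness}\label{app:gen:sound}

Throughout this section $K$ is a constant. The degrees of polynomials may depend on $K$ and $\Gamma$. All constructions run in time polynomial in their inputs.

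\begin{lemma}\label{lem:branch}
\begin{enumerate}
\item[(a)] Given a B\"uchi monitor $B$ and monitors $M_1,M_0$, one can construct a monitor of polynomial size for ``if $B$ then $M_1$ else $M_0$''. It has at most two more priorities than $M_1$ and $M_0$ together.
\item[(b)] If $M'$ has boundedly many priorities, every Boolean combination of monitors $M$ and $M'$ has a monitor of polynomial size. It has boundedly many priorities if $M$ does.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Run all three automata, and store the largest priority of $M_1$ since the last mark of $B$. At a mark, emit this priority, increased by a fixed even number so that it exceeds all priorities of $M_0$. At other steps, emit the priority of $M_0$.

(b) For each priority $j$ of $M'$, from the largest down, branch on the B\"uchi condition that $M'$ emits $j$ infinitely often. In each branch the value of $M'$ is known. What remains is a constant, $M$, or the complement of $M$, which is obtained by adding one to all priorities. This uses (a) a bounded number of times.\qed
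\end{proof}

\begin{lemma}\label{lem:composite}
Let $\theta$ be a template with root $\vee$ and nontrivial patterns. Suppose that it has no small $\wedge$-wild minor and no minor of kind (O2) and order $K$. Then every pattern in $\theta$ has an Inf-pair. Moreover, for every instance there are polynomially many tests such that the instance holds iff all of them pass.
\end{lemma}

\begin{proof}
Every leaf forms a minor $L\vee L'$ with a leaf on the other side of the root. So no pattern in $\theta$ has a fork or a Fin-pair. In particular, the current vertex of each run is determined by $\beta_0$ and the current block. By Lemma~\ref{lem:nofin}, every pattern has an Inf-pair, and a leaf is true iff its run is recurrent.

Expand $\theta$ into conjunctive normal form over its leaves, by distributivity. For a subtree with $n$ leaves, let $\mu$ be the largest number of two-leaf conjunctions whose disjunction is a minor of it. We claim that the subtree has at most $n^\mu$ clauses. A leaf has one clause. At a $\vee$-gate the numbers of clauses multiply, and $\mu\ge\mu_1+\mu_2$. At a $\wedge$-gate they add, and $\mu\ge\max(\mu_1,\mu_2,1)$. The claim follows by induction. Every two-leaf conjunction in $\theta$ is a small $\vee$-wild template, so $\mu<K$.

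It remains to give one test per clause. The leaves of a clause form a minor that is a disjunction. Hence fewer than $K$ of them are $\vee$-wild. For these leaves we run the recurrence tests in parallel, which takes bounded memory.

For any other leaf, the complement of its pattern has no Streett triple, no clash and no Inf-pair. By Lemma~\ref{lem:loops}(c), the leaf is true iff its run takes infinitely many arrows that are bad for the complement. We add the steps with such an arrow to the events. This takes no memory.\qed
\end{proof}

\begin{lemma}\label{lem:spine}
Let
\[
\varphi=\gamma_1\circ_1\bigl(\gamma_2\circ_2\cdots(\gamma_m\circ_m\psi)\cdots\bigr),\qquad \circ_i\in\{\wedge,\vee\},
\]
have nontrivial patterns and no obstruction of order $K$ as a minor. Suppose that each $\gamma_i$ has no small $\circ_i$-wild minor. From an instance of $\varphi$ and a monitor $M$ for its part $\psi$, one can construct a monitor of polynomial size for $\varphi$. If $\varphi$ has no parity chain of length $K$ as a minor, this monitor has only $O(K)$ more priorities than $M$.
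\end{lemma}

\begin{proof}
If $\circ_i=\wedge$, let $\theta_i=\gamma_i$ and let the \emph{verdict} $o_i$ be false. If $\circ_i=\vee$, let $o_i$ be true and let $\theta_i$ be the complement of $\gamma_i$, obtained by exchanging the gates and complementing the patterns. The value of $\varphi$ is the verdict of the first false $\theta_i$. If all $\theta_i$ are true, it is the value of $\psi$.

No $\theta_i$ has a small $\wedge$-wild minor or a minor of kind (O2) and order $K$. By associativity we may split the $\gamma_i$ so that each $\theta_i$ is a leaf or has root $\vee$.

\head{The cut.}
Apply Lemma~\ref{lem:track} to the list $\theta_1,\dots,\theta_m$, and let $z$ be the limit of the cut. By part (a) of that lemma, the value of $\varphi$ is the verdict of the first false entry $i<z$, if there is one. Otherwise it is the \emph{default}, which is $o_z$ if $z\le m$ and the value of $\psi$ if $z=m+1$.

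\head{Alarms and tests.}
Entry $i$ \emph{can ring} if $\theta_i$ is a leaf with a Fin-pair. It \emph{rings} at step $t$ if, in addition, $i<z_t$ and its current arrow is bad. We assign tests as follows. A leaf with an Inf-pair gets its recurrence test, and other leaves get no test. An entry with root $\vee$ gets the tests of Lemma~\ref{lem:composite}. We claim that
\begin{equation}\label{eq:entry}
\text{an entry $i<z$ is true iff it rings finitely often and all its tests pass.}
\end{equation}
For entries with root $\vee$ this is Lemma~\ref{lem:composite}. For leaves it follows from Lemma~\ref{lem:loops}(b,c), once we check that a leaf $i<z$ without a Fin-pair has finitely many bad arrows. This holds by Lemma~\ref{lem:track}(b) and Lemma~\ref{lem:nofin}(a).

We now \emph{relax} each test of entry $i$. Every step at which $i\ge z_t$, or at which some entry $j\le i$ rings, becomes an additional event. A relaxed test passes iff $i\ge z$, or some $j\le i$ rings infinitely often, or the original test passes. It needs the vertices of a leaf entry $i$ only while $i<z_t$, when they are available.

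\head{The B\"uchi conditions.}
List the entries that have tests, and split this list into maximal consecutive groups with equal verdict. If such an entry has $\circ_i=\wedge$, then $\gamma_i$ contains a pattern with an Inf-pair. If it has $\circ_i=\vee$, then $\gamma_i$ contains a pattern with a Fin-pair. More than $2K$ groups would thus yield an inverted chain of length $K$ as a minor. So there are at most $2K$ groups. For the $r$-th group, let $B_r$ be a B\"uchi monitor of polynomial size which checks that all its relaxed tests pass.

\head{The parity condition.}
Split the entries that can ring into maximal consecutive groups with equal verdict, in the same way. Give these groups decreasing priorities above those of $M$, even for the verdict true and odd for the verdict false. Let $P$ be the monitor that runs $M$ and the automaton for the cut, and emits the following priority at step $t$.
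\begin{itemize}
\item If some entry rings, it emits the priority of the first such entry.
\item Otherwise, if $z_t=m+1$, it emits the priority of $M$.
\item Otherwise, it emits $0$ if $o_{z_t}$ is true and $1$ if it is false.
\end{itemize}
Then $P$ computes the verdict of the first entry that rings infinitely often, and the default if there is none.

If an entry can ring, then $\gamma_i$ has a Fin-pair when $\circ_i=\wedge$ and an Inf-pair when $\circ_i=\vee$. So, if $\varphi$ has no parity chain of length $K$ as a minor, there are at most $2K$ groups of these entries.

\head{The monitor.}
Suppose that some relaxed test fails, and let $i$ be the least entry with such a test. Then $i<z$, and no entry $j\le i$ rings infinitely often. Hence all original tests of the entries $j<i$ pass, while an original test of $i$ fails. By \eqref{eq:entry}, $i$ is the first false entry. Its group is the first one whose monitor $B_r$ rejects.

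Suppose instead that all relaxed tests pass. By \eqref{eq:entry}, the first entry that rings infinitely often is the first false entry. If no entry rings infinitely often, all entries $i<z$ are true. In both cases $P$ computes the value of $\varphi$.

The value of $\varphi$ is therefore the verdict of the first group whose $B_r$ rejects, and the value of $P$ if all $B_r$ accept. At most $2K$ applications of Lemma~\ref{lem:branch}(a), each with one constant branch, give the required monitor.\qed
\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:main}(i)}
Let $\Fr$ contain no obstruction of order $K$. If $\Fr$ is shallow, choose $K$ so large that it also contains no parity chain of length $K$.

Fix an instance and a first block $\beta_0$. The value of a leaf with a trivial pattern is determined by $\beta_0$. Substituting these values and simplifying leaves either a constant or a minor $\varphi$ with nontrivial patterns. We only have to consider the second case.

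Recall that a $\circ$-gate is costly if both subtrees have a small $\circ$-wild minor. If one branch of $\varphi$ had $K$ costly $\wedge$-gates, the subtrees leaving the branch at these gates would give an obstruction (O1) of order $K$. The same holds for $\vee$-gates and (O2). So each branch has fewer than $2K$ costly gates.

We prove the following by induction on $r<2K$. Every subtree with at most $r$ costly gates on each branch has a monitor of polynomial size. This monitor has boundedly many priorities if the subtree has no parity chain of length $K$ as a minor.

Start at the root of the subtree. As long as the current node is a $\circ$-gate that is not costly, set aside a child that has no small $\circ$-wild minor and move to the other child. This writes the subtree in the form required by Lemma~\ref{lem:spine}, where $\psi$ is a leaf or has a costly root.

If $\psi$ is a leaf, a fixed deterministic parity automaton for its pattern gives a monitor with boundedly many states and priorities. If $\psi$ has a costly root, the induction hypothesis applies to both children. Since (O4) is excluded, one child has no parity chain of length $K$ as a minor. Its monitor has boundedly many priorities, so Lemma~\ref{lem:branch}(b) gives a monitor for $\psi$. If the whole subtree has no such parity chain, both children have boundedly many priorities, and hence so does $\psi$. In all cases, Lemma~\ref{lem:spine} completes the induction step.

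The induction has bounded depth, so the final monitor has polynomial size. This reduces Problem~\ref{p:synth} to parity games. If $\Fr$ is not shallow, it expresses all parity conditions, as shown below. This gives the converse reduction.\qed

\subsection{Completeness}\label{app:gen:complete}

We keep the conventions of Appendix~\ref{app:lists:complete}. Given a pair $a\ge b$ and a set $U\subseteq Q$, start a track at the vertex of the pair. Label the states in $U$ with $b$ and all others with $a$. The leaf then expresses $\Fin\,U$ in the case of a Fin-pair, and $\Inf\,U$ in the case of an Inf-pair.

In particular, parity chains express all parity conditions, with length linear in the number of priorities. There are finitely many pairs $(L_j,L_j')$ of patterns. So a fragment that is not shallow contains parity chains of all lengths that repeat one fixed pair.

\begin{lemma}\label{lem:small}
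Every small $\wedge$-wild template $L\vee L'$ is $\wedge$-wild when viewed as a single pattern over $\Sigma\times\Sigma$.
\end{lemma}

\begin{proof}
The product pattern is recognized by $h\times h$, with the same $\kappa$ and with semigroup $S\times S$. Vertices $(e,R)$ of $L$ and $(e',R')$ of $L'$ give a vertex of type $(e,e')$. Its residual consists of the pairs $(\alpha,\alpha')$ with $\alpha\in R$ or $\alpha'\in R'$.

Suppose that one of the two patterns, say $L$, has a fork $u_0,u_1$ with target residuals $R_0\ne R_1$. Take a vertex $(e',R')$ of $L'$ with $\emptyset\ne R'\ne S^\omega$, and consider the arrows $(u_0,e')$ and $(u_1,e')$. Their targets differ, as witnessed by a pair $(\alpha,\alpha')$ with $\alpha$ in exactly one of $R_0,R_1$ and $\alpha'\notin R'$. Any pair with $\alpha'\in R'$ lies in both target residuals. By (F2), it gives accepted paths from both targets with the same sequence of types. So we have a live fork.

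Otherwise neither pattern has a fork, and one of them, say $L$, has a Fin-pair $a\ge b$. By Lemma~\ref{lem:nofin}(c), $L'$ has an Inf-pair or a Fin-pair $a'\ge b'$. In the first case, $(a,a')\ge(b,a')\ge(b,b')$ is a Streett triple. In the second case, $(a,b')$ and $(b,a')$ are positive while their product $(b,b')$ is negative, so they form a clash.\qed
\end{proof}

\begin{lemma}\label{lem:inverted}
Let $L$ have an Inf-pair and $L'$ a Fin-pair. Problem~\ref{p:synth} is PSPACE-hard for every fragment that contains the chains of all lengths built from $L$ and $L'$.
\end{lemma}

\begin{proof}
Take a formula $\forall x_1\exists x_2\cdots\forall x_n\,\chi$ with $n$ odd and $\chi$ in conjunctive normal form. We use \emph{levels} $1,\dots,n+1$. The environment owns the odd levels and the system owns the even ones. Each level $i\le n$ has two colors $(i,0)$ and $(i,1)$, and level $n+1$ has one color. Colors are sets of states, and a color is \emph{shown} when the play visits it. A level is \emph{full} if all its colors are shown infinitely often.

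\head{The objective.}
A play is won by the owner of the highest level that is not full, and by the system if all levels are full. This objective is $\Phi_{n+1}$, where $\Phi_0=\mathit{true}$ and
\[
\Phi_i=\Bigl(\bigwedge_{C}\Inf\,C\Bigr)\wedge\Phi_{i-1}\quad(i\text{ odd}),\qquad
\Phi_i=\Bigl(\bigvee_{C}\Fin\,C\Bigr)\vee\Phi_{i-1}\quad(i\text{ even}).
\]
Here $C$ ranges over the colors of level $i$. After dropping $\Phi_0$, this is an instance of a minor of a chain of length $O(n)$ built from $L$ and $L'$.

\head{The game graph.}
The game proceeds in rounds. A round goes through the levels in increasing order. At level $i$, the owner may \emph{reset}, which shows all colors of all levels $j\ge i$ and ends the round. Otherwise, if $i\le n$, the owner picks a value $\epsilon$ for $x_i$, which shows $(i,\epsilon)$.

If nobody resets, the environment picks a clause and the system names one of its literals, say $x_i=\epsilon$. If $i$ is even, this shows $(i,\epsilon)$. If $i$ is odd, the environment may \emph{object}, which shows $(i,1-\epsilon)$ and all colors of the levels above $i$. Then the round ends. The game graph has polynomial size.

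\head{The strategy.}
Let the \emph{winner} be the system if the formula is true, and the environment otherwise. The winner resets at an own level $i>1$ exactly when both colors of level $i-1$ have been shown since its last reset at level $i$, or since the start. It picks values by a fixed winning strategy for the quantified formula, applied to the values of the current round. If the winner is the system, it names a true literal. If the winner is the environment, it picks a false clause and objects whenever it can. We show that this strategy wins.

If no level is full, the play is won by the system, which owns level $n+1$. This case cannot occur when the winner is the environment. Indeed, every round then contains a reset, an objection, or a false literal of an even level, and each of these shows all colors of some level within that round.

So let $i$ be the lowest full level. From some round on, there are no resets below level $i$ and no objections at levels below $i-1$. Also, each level below $i$ shows only one fixed color.

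Suppose that the winner owns level $i$. Then it eventually stops resetting there and, if $i\le n$, always picks the same value. If the winner is the environment, the only other way to show a color of level $i$ is an objection at level $i$. This shows the picked value, because the named literal is false. If the winner is the system, there are two other ways. Naming a literal of level $i$ shows the picked value, because the literal is true. An objection at level $i-1$ shows the second color of that level, and so eventually does not occur. In either case level $i$ is not full, a contradiction.

Hence the opponent of the winner owns level $i$. We claim that all higher levels are full. This is clear if $i=n+1$ or if the opponent resets at level $i$ infinitely often. Otherwise, all late rounds reach level $i+1$. Since level $i$ is full, the winner resets at level $i+1$ infinitely often, which proves the claim.

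If $i>1$, the highest level that is not full is $i-1$, and it belongs to the winner. If $i=1$, then all levels are full and the winner is the system. In both cases the winner wins the play.\qed
\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:main}(ii)}
If $\Fr$ is not tame, it contains obstructions of one kind for infinitely many orders. There are finitely many small templates and finitely many pairs of patterns, and $\Fr$ is closed under minors. By the pigeonhole principle, $\Fr$ thus contains one of the following families in full.
\begin{enumerate}
\item[(O1)] All conjunctions of copies of one small $\wedge$-wild template. By Lemma~\ref{lem:small} and Theorem~\ref{thm:lists}(ii), Problem~\ref{p:synth} is NP-hard or coNP-hard.
\item[(O2)] All disjunctions of copies of one small $\vee$-wild template. Complement the objective and exchange the players. By determinacy, the complement of Problem~\ref{p:synth} is then hard by the previous case.
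\item[(O3)] All inverted chains built from one pair of patterns. Problem~\ref{p:synth} is PSPACE-hard by Lemma~\ref{lem:inverted}.
\item[(O4)] All conjunctions, or all disjunctions, of two parity chains, each built from one fixed pair of patterns. Games with a conjunction of two parity conditions are coNP-hard, and games with a disjunction of two are NP-hard \cite{CHP}.
\end{enumerate}
In every case, Problem~\ref{p:synth} is NP-hard or coNP-hard.\qed

\end{document}
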